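\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\tl}{{\tilde\ell}}
\numberwithin{equation}{section}

\begin{document}
\title[Non-commutative mutations in arbitrary rank]{Non-commutative mutations in arbitrary rank: Kontsevich positivity for acyclic seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's non-commutative recursion is the rank two case of a mutation rule for closed curves on a surface. We prove the Laurent property for this rule in every rank, and positivity with respect to every acyclic seed. The cluster variables are obtained from a path model by keeping the paths of one winding number.
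\end{abstract}
\maketitle

\section{Introduction}

For non-commuting $x,y$, the substitution
$$T_a:(x,y)\mapsto\big(xyx^{-1},\,(1+y^a)x^{-1}\big)$$
fixes $C=xyx^{-1}y^{-1}$. Kontsevich conjectured that the iterates of $T_cT_b$ are given by Laurent polynomials with non-negative coefficients. Di Francesco and Kedem \cite{DK1} proved this for $bc=4$ with weighted paths. The Laurent property was then obtained by Usnich \cite{U} for $b=c$, and by Berenstein and Retakh \cite{BR1} in general. Positivity is due to Lee and Schiffler \cite{LS} for $b=c$, and to Rupel \cite{Ru1} in general. Rupel \cite{Ru2} also replaced the two binomials by polynomials.

All of these results concern rank two. In higher rank, positive Laurent formulas are known for triangulated surfaces \cite{BR2} and for particular integrable systems \cite{DK2,DF}. A mutation rule which makes sense for general quivers was found by Shende, Treumann and Williams \cite{STW}; see also \cite{GK}. A seed is a family of $n$ simple closed curves on a surface, and a mutation acts birationally on local systems of any rank. Kontsevich's map comes from two curves on a torus with one hole.

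We work with this rule, allowing arbitrary exchange polynomials, and prove the following.
\begin{itemize}
\item The Laurent property holds on every surface, in every rank, and along every sequence of mutations for which the rule is defined (Theorem \ref{laurent}).
\item From an acyclic seed, every sequence of mutations is defined. All the resulting cluster variables are positive Laurent polynomials in that seed, and they are given by a sum over paths (Theorems \ref{formula} and \ref{main}).
\end{itemize}
Every acyclic quiver, wild ones included, comes from such a seed. Higher rank also produces recursions in the original two variables. If $e_k$ is the number of triangles at the $k$-th vertex of a triangulated $n$-gon, and $a_k\geq1$ is any $n$-periodic sequence of integers, then the solutions of
$$R_{k+1}CR_{k-1}=R_k^{e_k}\,(1+R_k^{a_k}),\qquad CR_0=x,\quad R_1=y,$$
are positive Laurent polynomials (Corollary \ref{twovar}). Kontsevich's conjecture is the case $n=2$, $e_k=0$. The proofs do not use the rank two results.

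The main point is that mutation preserves a winding number of non-commutative monomials. A homogeneous component of a positive element is positive, so it suffices to recognize a cluster variable as one component of a positive sum over paths. This was suggested by the formula for $y_{k+4}$ in \cite{BR1}. The component is identified with the Nielsen--Thurston orders on arcs \cite{SW}, in the spirit of the comparison of extreme terms in \cite{Q}.

We do not prove positivity with respect to a seed which is not acyclic. Also, our cluster variables are indexed by certain simple arcs, and we do not claim that each commutative cluster variable has such a lift.

\section{Preliminaries}

\subsection{Arcs and curves}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and $\chi(\Sigma)<0$, with finitely many marked points on $\partial\Sigma$. An \emph{arc} is a homotopy class of paths between marked points. Let $\cL$ be the algebra spanned by the arcs over $\Bbbk[t_1^{\pm1},\dots,t_n^{\pm1}]$, with concatenation as product. Here $\Bbbk$ is a polynomial ring over $\mathbb Q$ in central variables $q_{i,s}$. With one marked point, $\cL$ is the ring of Laurent polynomials in $1-\chi(\Sigma)$ free variables. An element is \emph{positive} if its coefficients lie in $\Z_{\geq0}[q_{i,s},t_i^{\pm1}]$. We add marked points whenever convenient.

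A path crosses an oriented curve \emph{positively} if it passes from the left of the curve to its right, and \emph{negatively} otherwise. Exchanging the two reverses the sign. For homotopy classes, ``crosses only positively'' refers to minimal position and includes the case of no crossing. Two classes are \emph{coherent} if one crosses the other only positively or only negatively. Representatives whose crossings all have the same sign are in minimal position.

The universal cover $\tilde\Sigma$ compactifies to a closed disc. We identify its boundary with $\R/\Z$, oriented \emph{clockwise}, so that the left side of a chord from $\al$ to $\be$ is the interval $\al<\xi<\be$. An arc is a pair $(\al,\be)$ of lifted marked points, up to the deck group $\pi$. Each $g\neq1$ in $\pi$ has two fixed points on the circle, a repelling one $g^-$ and an attracting one $g^+$. For a lift $J$ of an oriented closed curve, $j\in\pi$ denotes translation by one period along $J$. Thus $J$ runs from $j^-$ to $j^+$.

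\subsection{A non-commutative cluster algebra of rank $n$}

A \emph{seed} $\cS$ consists of weighted curves $Y_i=t^{c_i}\ga_i$ and polynomials
$$f_i(z)=1+q_{i,1}z+\dots+q_{i,d_i-1}z^{d_i-1}+z^{d_i},\qquad d_i\geq1,\quad 1\leq i\leq n,$$
or their reversals. The $\ga_i$ are isotopy classes of oriented, non-contractible simple closed curves, and the $c_i$ form a basis of $\Z^n$. The seed is \emph{acyclic} if, for some numbering, $\ga_i$ crosses $\ga_j$ only positively whenever $i<j$.

To \emph{insert} $Y_k^s$ at a crossing of a path with $\ga_k$ means to make a detour $s$ times around $\ga_k$ there, and to multiply by $t^{sc_k}$. Define two multiplicative maps:
\begin{itemize}
\item $\tau_k$ inserts $f_k(Y_k)$ at each positive crossing with $\ga_k$ and $f_k(Y_k)^{-1}$ at each negative one. Inverses are expanded in powers of $Y_k$.
\item $D_k$ inserts $Y_k^{d_k}$ at each positive crossing and $Y_k^{-d_k}$ at each negative one. Apart from the weights, it is a power of a Dehn twist.
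\end{itemize}
Both respect homotopy, since the factors at the two corners of a bigon cancel. Set
$$\cU_k=\{u\in\cL:\tau_ku\in\cL\},\qquad \cU(\cS)=\bigcap_k\cU_k .$$

The mutation at $k$ is \emph{allowed} if every $\ga_j$ is coherent with $\ga_k$. The new seed $\cS'$ has $f_k'(z)=z^{d_k}f_k(1/z)$, the other polynomials unchanged, and
$$Y_k'=Y_k^{-1},\qquad Y_j'=\begin{cases}D_kY_j&\text{if $\ga_j$ crosses $\ga_k$ only positively,}\\ Y_j&\text{otherwise}\end{cases}\quad(j\neq k).$$
Primes will refer to $\cS'$.

An arc which crosses all the curves of a seed only positively is a \emph{cluster monomial} of that seed. It lies in $\cU$ of that seed. It is a \emph{cluster variable} if it is also simple, that is, embedded. We always take simple arcs to have distinct endpoints. A simple loop is brought to this form by sliding one end to a new marked point, which multiplies it by a boundary arc fixed by all $\tau_k$ and $D_k$.

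The commutative limit is the map $w\mapsto\prod_ix_i^{w\cdot\ga_i}$, where $w\cdot\ga_i$ is the signed number of crossings. It turns $\tau_k$ into $x_k\mapsto x_kf_k\big(t^{c_k}\prod_ix_i^{\ga_k\cdot\ga_i}\big)$, which is the usual mutation up to a monomial change of variables. Plumbing one annulus per vertex, with one crossing per arrow, realizes any connected acyclic quiver with $n\geq2$.

\subsection{One mutation}

Fix $k$, and drop it from $Y,c,\ga,f,d,\tau,D$. Let $w=(\al,\be)$ be an arc, and let $J_1,\dots,J_r$ be the lifts of $\ga$ which separate $\al$ from $\be$, in order. Write $z_s$ for the insertion of $Y$ at the $s$-th crossing, so that
$$z_1^{a_1}\cdots z_r^{a_r}\,w=t^{(a_1+\dots+a_r)c}\,(\al,\,j_1^{a_1}\cdots j_r^{a_r}\be).$$
These arcs are distinct. Indeed, $\langle j_1\rangle$ acts freely on the other lifts of $\ga$ and on the lifted marked points, so the arc determines $a_1$, then $a_2$, and so on. Their span is the \emph{block} of $w$. It is free of rank one over $\Bbbk[t^{\pm1}][z_1^{\pm1},\dots,z_r^{\pm1}]$, and $\cL$ is the direct sum of the blocks. Let $F_+$ and $F_-$ be the products of the $f(z_s)$ over the positive and the negative crossings respectively.

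\begin{lemma}\label{block}
The elements $F_-w$ form a basis of $\cU_k$, and $\tau(F_-w)=F_+w$. Hence $\tau$ maps $\cU_k$ bijectively onto $\cU_k'$, and $\tau'\tau=D$ on $\cU_k$.
\end{lemma}

\begin{proof}
On a block, $\tau$ is multiplication by $F_+/F_-$, and $F_+,F_-$ are coprime. Reversing $\ga$ exchanges the two kinds of crossings, and $f(z)=z^df'(1/z)$.
\end{proof}

\section{The non-commutative cluster algebra of an arbitrary seed}

\subsection{The Laurent property}

The next statement is the analogue of the invariance of upper bounds \cite{BFZ}.

\begin{thm}\label{laurent}
If the mutation at $k$ is allowed, then $\tau_k$ is an isomorphism from $\cU(\cS)$ onto $\cU(\cS')$. Consequently, the cluster monomials of any seed reached from $\cS$ by allowed mutations are Laurent polynomials in the seed $\cS$.
\end{thm}

\begin{proof}
For a closed curve $\lambda$, let $\partial_\lambda$ be the sum, over all crossings with $\lambda$, of the insertion of $\lambda$ times the sign of the crossing. By \cite{Go,KK}, this is well defined on arcs and on free loops, it is a derivation of $\cL$, and
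$$[\partial_\lambda,\partial_\nu]=\partial_{\partial_\lambda\nu}.$$
If $\log f_k=\sum a_sz^s$, then $\tau_k=\exp\partial_{H_k}$ with $H_k=\sum a_sY_k^s/s$, because $\ga_k$ is simple.

Let $u\in\cU_k$ and $j\neq k$. By Lemma \ref{block}, it suffices to show that $u\in\cU_j$ if and only if $\tau_ku\in\cU_j'$.

Suppose first that $\ga_j$ crosses $\ga_k$ only negatively, so that $\cU'_j=\cU_j$. Choose coordinates with $t^{c_i}=t_i$, and work with Laurent series in $t_j,t_k$. The commutation relation gives
$$\rho:=\tau_j\tau_k\tau_j^{-1}=\exp\partial_{\tau_jH_k}.$$
Since $\ga_k$ crosses $\ga_j$ only positively, $\tau_j(Y_k^s)$ is a finite sum, of degree $s$ in $t_k$. So $\rho^{\pm1}$ preserve the set $\cL_1$ of series which are finite in each $t_k$-degree. As $\tau_j$ preserves the $t_k$-degree, an element $v\in\cL$ lies in $\cU_j$ exactly when $\tau_jv\in\cL_1$. The claim follows from $\tau_j\tau_ku=\rho\,\tau_ju$.

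If $\ga_j$ crosses $\ga_k$ only positively, then $\ga_j'$ crosses $\ga_k'$ only negatively. By the first case, applied to $\cS'$, we have $\tau_ku\in\cU_j'$ if and only if $\tau_k'\tau_ku=D_ku$ lies in $\cU_j'=D_k\cU_j$.
\end{proof}

\subsection{Conserved orders and leading arcs}

We now consider combinations of arcs with two given distinct endpoints. These arcs have two total orders:
\begin{align*}
(\al,\be)<(\al,\be')&\quad\text{if }\ \al<\be<\be'<\al+1,\\
(\al,\be)\prec(\al',\be)&\quad\text{if }\ \be-1<\al<\al'<\be .
\end{align*}
For $u\neq0$, let $\min u$ be the least arc of $u$ for $<$, and let $\max u$ be the greatest arc of $u$ for $\prec$. Note that the two symbols refer to different orders.

\begin{lemma}\label{order}
There are bijections $T$ and $T^*$ of the set of arcs, increasing for $<$ and $\prec$ respectively, such that
$$\min\tau_ku=T(\min u),\qquad\max\tau_ku=T^*(\max u)\qquad(0\neq u\in\cU_k).$$
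The coefficient of the least arc is multiplied by a monomial in $t$. The map $T$ inserts $\ga_k^{d_k}$ at the positive crossings only.
\end{lemma}

\begin{proof}
Consider a map which inserts $\ga^a$ at all positive crossings and $\ga^b$ at all negative ones. It is a bijection on the arcs of each block. We show that it is increasing for $<$. For a lift $J$, let $\phi_J$ be the identity on the side of $J$ containing $\al$, and $j^a$ or $j^b$, according to the sign, on the other side. This is an increasing homeomorphism of $[\al,\al+1)$. On any two given arcs, our map agrees with the product of the $\phi_J$ over the lifts they cross, with those farthest from $\al$ acting first. Hence it is increasing.

On a block, $<$ is the lexicographic order on $(\pm a_1,\dots,\pm a_r)$. The sign is $+$ at negative crossings, because $j$ moves the left side of $J$ clockwise, and $-$ at positive ones. Therefore $\min F_-w=w$ and $\min F_+w=Tw$, with monomial coefficients. Expanding $u$ in the basis of Lemma \ref{block} proves the statements about $\min$.

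The same argument, read from the other end of the arcs, gives $\max F_\pm w=T_\pm w$, where $T_\pm$ are maps of the above kind and are increasing for $\prec$. Take $T^*=T_+T_-^{-1}$.
\end{proof}

Let $\ell$ be a simple arc, with lift $\tl=(\al,\be)$. Its lifts are disjoint. They are dual to the edges of a tree, and we direct each edge from the left of the lift to its right. Let $h$ be an equivariant map from $\tilde\Sigma$ onto this tree, with connected fibres, sending each lift to the midpoint of its edge. Write $\xi\leq\xi'$ if a directed path in the tree leads from $\xi$ to $\xi'$.

Call an arc $(\al,g\be)$ \emph{$\ell$-ascending} if $h(\al)\leq h(g\be)$. For $g\neq1$ this implies that
\begin{equation}\label{asc}
\text{$\tl$ lies on the left of $g\tl$, and of every lift separating $\tl$ from $g\tl$.}
\end{equation}
Call $u$ \emph{$\ell$-pointed} if all its arcs are $\ell$-ascending, $\min u=\ell$, and the coefficient of $\ell$ is a monomial in $t$.

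\begin{lemma}\label{pointed}
A cluster variable, expressed in any seed reached by allowed mutations, is $\ell$-pointed for some simple arc $\ell$.
\end{lemma}

\begin{proof}
This is clear in its own seed. The inverse of $\tau$ is $D^{-1}\tau'$, and $D^{\pm1}$ take pointed elements to pointed elements. By Theorem \ref{laurent}, it is therefore enough to show that if $u\in\cU_k$ is $\ell$-pointed, then $\tau u$ is $\ell$-pointed or $D\ell$-pointed. Put $\ga$ and $\ell$ in minimal position.

First, $\ell$ is coherent with $\ga$. Suppose that its $s$-th crossing is negative. By Lemma \ref{block}, the part of $u$ supported on the arcs $z_s^a\ell$ is a non-zero multiple of $f(z_s)\ell$. So $u$ contains $(\al,j_s^a\be)$ for some $a\neq0$, and $a>0$ because $\min u=\ell$. The segment of $J_s$ from $\tl$ to $j_s^a\tl$ meets each lift of $\ell$ at most once. Thus $h$ maps it onto the geodesic from $h(\al)$ to $h(j_s^a\be)$, which is directed. This segment covers $\ga$, so $\ga$ crosses $\ell$ only positively.

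Next, let $\lambda$ be a curve which crosses $\ell$ only positively, let $(\al,\eta)$ be ascending, and let $J$ be a lift of $\lambda$ separating $\al$ from $\eta$. Represent $(\al,\eta)$ by a path on which $h$ is monotone. It meets $J$ at a point $\xi$, and
$$h(\al)\leq h(\xi)\leq h(j\xi)\leq h(j\eta).$$
So inserting $\lambda$ takes ascending arcs to ascending arcs.

If $\ell$ crosses $\ga$ only negatively, take $\lambda=\ga$. On each block $\tau$ is multiplication by a power series in the $z_s$, so all arcs of $\tau u$ are $\ell$-ascending. If $\ell$ crosses $\ga$ only positively, take $\lambda=\ga^{-1}$. On $\cU_k$, the map $D^{-1}\tau$ can be computed in each block as multiplication by a power series in the $z_s^{-1}$, so all arcs of $D^{-1}\tau u$ are $\ell$-ascending. By Lemma \ref{order}, $\min\tau u$ is $\ell$ in the first case and $D\ell$ in the second, with a monomial coefficient.
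\end{proof}

\section{The acyclic case}

Let $\cS$ be acyclic, with $t^{c_i}=t_i$. Draw its curves without triple points, so that $\ga_i$ crosses $\ga_j$ only positively for $i<j$. In Sections \ref{grading} and \ref{paths} we assume that
\begin{equation}\label{open}
\text{every component of $\Sigma\setminus\textstyle\bigcup_i\ga_i$ meets $\partial\Sigma$,}
\end{equation}
and we place a marked point in each component. The assumption is removed in Section \ref{end}.

The successive mutations at $1,2,\dots,n$ are allowed. Each of them reverses one curve and leaves the others unchanged. Their composite
$$\Phi=\tau_n\cdots\tau_1$$
is the identity up to terms of higher total degree in $t$.

\subsection{A conserved grading}\label{grading}

Since $\pi$ is free, its action on the circle lifts to $\R$. Fix such a lift. Let $t_i$ act on $\R$ by the integer translation for which $t_ij$ has fixed points, where $J$ is any lift of $\ga_i$. Then all the \emph{weighted transformations} $t^eg$, with $e\in\Z^n$ and $g\in\pi$, act on $\R$.

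Fix an arc $\ell=(\al,\be)$ and real representatives $\al<\be<\al+1$. The \emph{height} of a monomial $t^e(\al,g\be)$ is the number $t^eg\be\in\R$. Its position relative to $\al+\Z$ is the winding number mentioned in the introduction. Let $[u]$ be the sum of the terms of $u$ whose height lies between $\al$ and $\al+1$.

\begin{lemma}\label{wind}
The projection $u\mapsto[u]$ commutes with each $\tau_i$. In particular, it preserves $\cU(\cS)$ and commutes with $\Phi$.
\end{lemma}

\begin{proof}
The insertion $z_s$ changes the height $\eta$ to $t_ij_s\eta$. Both numbers lie between the same two consecutive fixed points of $t_ij_s$. This interval does not meet $\al+\Z$, because $J_s$ separates $\al$ from $\eta$ on the circle.
\end{proof}

\subsection{Weighted paths and positivity}\label{paths}

A \emph{right tour} of $\ga_k$ is a closed path, defined by induction on $k$. From a given point, it goes $s$ times around $\ga_k$, where $1\leq s\leq d_k$. Each time it meets a curve $\ga_i$ negatively, so that $i<k$, it may turn right and make a right tour of $\ga_i$ before going on. Its weight is $t_k^s$, times the coefficient of $z^s$ in $f_k$, times the weights of the inserted tours. \emph{Left tours} are defined in the same way, with left turns at positive crossings, where $i>k$.

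Let $p$ be a path between marked points, in general position. Let $Z_R(p)$ be the weighted sum of the arcs obtained by inserting right tours at any subset of the negative crossings of $p$. Define $Z_L(p)$ in the same way, with left tours at the positive crossings. Both sums are finite and positive.

\begin{lemma}\label{RL}
We have $Z_R(p)\in\cU(\cS)$ and $\Phi Z_R(p)=Z_L(p)$.
\end{lemma}

\begin{proof}
Both sums are multiplicative in $p$. By \eqref{open}, we may assume that $p$ has a single crossing, with $\ga_k$.

If the crossing is negative, apply $\Phi^{-1}=\tau_1^{-1}\cdots\tau_n^{-1}$. The factors with $i>k$ fix $p$, and $\tau_k^{-1}$ inserts $f_k(Y_k)$. A loop around $\ga_i$ crosses the curves of smaller index only negatively. So each later factor $\tau_i^{-1}$ only inserts $f_i(Y_i)$, and $\Phi^{-1}p=Z_R(p)$. Also $Z_L(p)=p$. Since $p$ is a cluster monomial of the seed with all curves reversed, Theorem \ref{laurent} gives $Z_R(p)\in\cU(\cS)$.

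If the crossing is positive, then $Z_R(p)=p\in\cU(\cS)$, and the same computation gives $\Phi p=Z_L(p)$.
\end{proof}

By \eqref{open}, $\Sigma$ retracts onto a graph $\Gamma$ which contains the curves and has the marked points as leaves. We attach the additional edges away from the crossings. The lift $\tilde\Gamma$ is a planar tree. A tour based at a point of $\tilde\Gamma$ determines a weighted transformation $m$.

\begin{lemma}\label{tour}
Let $m$ come from a tour based on an edge $\varepsilon$ of a lift $J$ of $\ga_k$. Then $m$ has fixed points in $\R$, and its axis in $\tilde\Gamma$ runs forward through $\varepsilon$. For a right tour, $m^+$ equals $j^+$ or lies on the right of $J$. For a left tour, $m^-$ equals $j^-$ or lies on the right of $J$.
\end{lemma}

\begin{proof}
A tour follows the orientation of each edge, so it never backtracks. Its periodic lift is therefore the axis of $m$. The first departure of a right tour from its curve is to the right, and the last return of a left tour is from the right. This gives the positions of $m^\pm$.

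Write $m=m_1\cdots m_r(t_kj)^s$, where the $m_a$ come from the inserted tours, based at points of $J$. By induction, all factors have fixed points in $\R$. The axes of the $m_a$ all cross $J$ in the same direction. So some closed interval of the circle contains $j^+$ and all the $m_a^+$, but neither $j^-$ nor any $m_a^-$. Each factor maps a lift of this interval into itself. Hence so does $m$, which therefore has a fixed point.
\end{proof}

We now choose a path $p$ representing $\ell=(\al,\be)$. Let $\sigma$ be the geodesic of $\tilde\Gamma$ from $\al$ to $\be$. Call a lift $J$ of one of the curves \emph{short} if $\al<j^-<j^+<\be$. Let $A$ be the set of vertices which lie strictly to the left of $\sigma$, or on a short lift. Let $p$ run close to $\sigma$, with $A$ on its left and the other vertices on its right. It crosses an edge of a curve once if exactly one end of the edge is in $A$, and not at all otherwise.

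\begin{lemma}\label{push}
A right tour at a negative crossing of $p$ satisfies $m\al<\be<m\be$. A left tour at a positive crossing of $p$ satisfies $m\al>\al$.
\end{lemma}

\begin{proof}
A negative crossing lies on an edge $\varepsilon$, of some lift $I$, which leaves $A$. So $I$ is not short.

Suppose that the tail of $\varepsilon$ is on $\sigma$. Then this vertex is a crossing of $I$ with a short lift $J$. All vertices strictly to the left of $J$ are strictly to the left of $\sigma$. Hence $I$ crosses $J$ positively, and right tours of $I$ do not turn there. We may therefore replace $\varepsilon$ by the preceding edge of $I$ without changing $m$.

In all cases, we may now assume that $\varepsilon$ arrives at $\sigma$ from the left. The branch behind $\varepsilon$ spans an interval $P$ between $\al$ and $\be$, which contains $i^-$ and $m^-$ but neither $i^+$ nor $m^+$. Going clockwise from $P$, we meet $\be$ before $i^+$, since $I$ is not short. By Lemma \ref{tour}, we meet $i^+$ no later than $m^+$. So there are real representatives with
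$$\al<m^-<\be<m^+<m^-+1 .$$
As $m$ fixes these representatives of $m^\pm$, we get $m\al<m^-<\be<m\be$.

A positive crossing lies on an edge which enters $A$. Passing to the next edge of $I$ if necessary, we may assume in the same way that it leaves $\sigma$ to the left. Going counterclockwise from the branch ahead of it, we meet $\al$ before $i^-$, and $i^-$ no later than $m^-$. Thus $m^+-1<m^-<\al<m^+$, and $m\al>\al$.
\end{proof}

Define
$$V_\ell=[Z_R(p)].$$
A term of $Z_R(p)$ is given by tours $m_1,\dots,m_r$, listed in their order along $p$. By Lemma \ref{push},
\begin{equation}\label{chain}
\be<m_1\be<m_1m_2\be<\dots<m_1\cdots m_r\be .
\end{equation}
The term is kept in $V_\ell$ exactly when the last number is less than $\al+1$. In particular, removing the last tour from a kept term gives a kept term.

\begin{lemma}\label{V}
The element $V_\ell$ is positive and lies in $\cU(\cS)$. We have $\min V_\ell=\ell$, with coefficient $1$, and $\max\Phi V_\ell=\ell$.
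\end{lemma}

\begin{proof}
Lemmas \ref{wind} and \ref{RL} give $V_\ell\in\cU(\cS)$ and $\Phi V_\ell=[Z_L(p)]$. The statement about $\min$ follows from \eqref{chain}. For a term of $[Z_L(p)]$, let $g$ be the product of the weighted transformations of its tours. Then $g\al\geq\al$ by Lemma \ref{push}, and $g\be<\al+1$. So $\be-1<g^{-1}\al\leq\al$, which says that the arc $(g^{-1}\al,\be)$ is $\preceq\ell$. The term without tours is $\ell$ itself.
\end{proof}

\begin{thm}\label{formula}
Assume \eqref{open}. Let $u$ be the expression in $\cS$ of a cluster variable of a seed reached by allowed mutations, and let $\ell=\min u$. Then $u$ is a monomial in $t$ times $V_\ell$.
\end{thm}

\begin{proof}
By Lemma \ref{pointed}, $\ell$ is simple and $u$ is $\ell$-pointed. Rescale $u$ so that $\ell$ has coefficient $1$. Suppose that $\delta=V_\ell-u$ is not zero. Then $\delta\in\cU(\cS)$ and $\min\delta>\ell$.

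Let $\mu$ be the composite of mutations for which $\mu u$ is a single monomial. By Lemma \ref{order}, $\min\mu\delta>\min\mu u$. So every arc of $\mu\delta$ occurs in $\mu V_\ell=\mu\delta+\mu u$, and $\max\mu\delta\preceq\max\mu V_\ell$. Lemma \ref{order} carries this inequality back to $\cS$, and then through $\Phi$:
$$\max\Phi\delta\preceq\max\Phi V_\ell=\ell .$$

Take a term $t^e(\al,g\be)$ of $\delta$ of least total degree in $t$. It is also a term of $\Phi\delta$, and $g\neq1$. Hence $(g^{-1}\al,\be)\prec\ell$. This means that $g^{-1}\tl$ lies on the right of $\tl$, that is,
\begin{equation}\label{right}
\text{$\tl$ lies on the right of $g\tl$.}
\end{equation}
By \eqref{asc}, this term does not occur in $u$. So it occurs in $V_\ell$.

Write $g=g'm$, where $m$ comes from the last tour of a path giving this term. Removing that tour gives a term of $V_\ell$ of smaller degree, with arc $(\al,g'\be)$. In that degree $V_\ell$ and $u$ agree, so this arc is $\ell$-ascending.

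By Lemma \ref{push}, $m\al<\be<m\be$. As the lifts of $\ell$ are disjoint, $\tl$ lies on the left of $m\tl$. Therefore $g'\tl$ lies on the left of $g\tl$. Together with \eqref{right}, this shows that $g\tl$ separates $\tl$ from $g'\tl$ and has $\tl$ on its right. This contradicts \eqref{asc} for $g'$.
\end{proof}

\subsection{Existence of all mutations}

Shende, Treumann and Williams \cite{STW} ask whether an acyclic family of curves can be mutated indefinitely. We need this only up to arbitrary isotopy of the curves, whereas they use a restricted class of isotopies. In this form it follows from the known results below, with ground field $\Z/2$.

\smallskip
(A) Let $Q$ be an acyclic quiver. The $c$-vectors of any seed of its cluster algebra are the classes of a complete exceptional sequence in $D^b(\operatorname{rep}Q)$ \cite[Theorem 1.1]{ST}. An exceptional object is determined up to shift by its class up to sign, and this class is a real root. For an exceptional pair $(E,F)$, the space $\operatorname{Ext}^*(E,F)$ lies in one degree, and braiding one object past the other reflects its class \cite[\S4]{ST}. Every exceptional pair occurs as two consecutive terms of a complete exceptional sequence. All complete sequences are related by braid moves and shifts \cite{CB,Ri}.

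\smallskip
(B) Let $L_1,\dots,L_n$ be exact graded simple closed curves on $\Sigma$, and let $\mathcal A$ be their directed Fukaya category. Let $\iota$ be the natural functor from $D^b\mathcal A$ to the derived Fukaya category of $\Sigma$. On the braid orbit of $(L_1,\dots,L_n)$, the functor $\iota$ turns a braid move into the Dehn twist, or inverse twist, of one curve about the other. For each sequence $(E_1,\dots,E_n)$ in this orbit, it identifies $\operatorname{Ext}^*(E_a,E_b)$ with $HF^*(\iota E_a,\iota E_b)$ for $a<b$ \cite{Se1,Se2}. For non-isotopic exact simple curves, the dimension of $HF^*$ is the minimal number of crossings. Its Euler characteristic is the signed number of crossings, up to sign.

\begin{prop}\label{allowed}
From an acyclic seed, every sequence of mutations is allowed.
\end{prop}

\begin{proof}
Replace $\ga_i$ by $d_i$ parallel copies with linear polynomials. A mutation at $\ga_i$ has the same effect on the curves as the mutations at all its copies. Then remove a small disc from each complementary region. Coherence persists when the discs are filled in again. So we may assume \eqref{open} and $d_i=1$.

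Each $\ga_i$ now has a dual arc, which crosses it once and crosses no other curve. Thus the classes $[\ga_i]$ are independent, and we can choose the Liouville form so that all $\ga_i$ are exact. Since $\Sigma$ retracts onto $\Gamma$, there is a nowhere zero vector field which makes an acute angle with every curve. In the resulting grading, a crossing has degree $0$ or $1$ according to its sign. After reversing the numbering if necessary, all morphisms between distinct objects of $\mathcal A$ have degree $1$. Their products vanish for degree reasons. So $D^b\mathcal A\simeq D^b(\operatorname{rep}Q)$ for the quiver $Q$ of crossings, with the $\ga_i$ as simple objects.

Up to a diffeomorphism of $\Sigma$, a mutation may be performed in two ways. One can apply $D_k$ to the curves which cross $\ga_k$ positively, or $D_k^{-1}$ to those which cross it negatively. Either way, a twisted curve has class $[\ga_j]+b[\ga_k]$, where $b=|\ga_j\cdot\ga_k|$. Choose between the two according to the sign of $[\ga_k]$, so that the classes obey the recursion for the $c$-vectors of $Q$.

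We show by induction that each curve $\ga_i$ of the current seed is isomorphic, up to shift, to $\iota E_i$, where $E_i$ is exceptional of class $[\ga_i]$. Granting this for one seed, (A) and (B) show that $HF^*(\ga_j,\ga_k)$ lies in one degree. So its curves are pairwise coherent, and every mutation is allowed.

Suppose that the mutation at $k$ twists $\ga_j$, with $b>0$. The symmetrized Euler form satisfies $([\ga_j],[\ga_k])=\pm b$. The new $c$-vector $[\ga_j]+b[\ga_k]$ is a real root, which forces the minus sign. It is therefore the reflection of $[\ga_j]$, and is the class of the object $E'_j$ obtained by braiding $E_j$ past $E_k$. By (B), $\iota E_j'$ is one of the two curves $D_k^{\pm1}\ga_j$. Euler characteristics of Floer cohomology with the dual arcs show that this curve has class $\pm[E'_j]$. The two curves have different classes even up to sign, so it is the one used by the mutation.
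\end{proof}

\subsection{Main theorem and the case of two variables}\label{end}

\begin{thm}\label{main}
Let $\cS$ be an acyclic seed, of any rank and on any surface $\Sigma$. Every sequence of mutations from $\cS$ is allowed. Every cluster variable of every resulting seed is a positive non-commutative Laurent polynomial in the seed $\cS$.
\end{thm}

\begin{proof}
Remove small discs from $\Sigma$ to get a surface $\Sigma^\circ$ satisfying \eqref{open}. By Proposition \ref{allowed}, the sequence is allowed on both surfaces. The final curves can be drawn in $\Sigma^\circ$ so that any two of them cross with one sign only. They form no bigons with each other in $\Sigma$.

Let $w$ be a cluster variable of the final seed on $\Sigma$. Removing innermost bigons, we isotope $w$ into minimal position with all these curves at once. After shrinking the discs and perturbing $w$, it lies in $\Sigma^\circ$ and is a cluster variable there. Its expression in $\cS$ on $\Sigma^\circ$ is positive, by Theorem \ref{formula}. The inclusion $\Sigma^\circ\subset\Sigma$ takes arcs to arcs and commutes with the mutations, so the expression on $\Sigma$ is positive too.
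\end{proof}

The direct analogue of Kontsevich's iteration is the periodic sequence $1,\dots,n,1,\dots,n,\dots$. It only reverses curves, so it does not need Proposition \ref{allowed}. On the plumbed surface of a quiver, the arcs dual to the edges of $\bigcup_i\ga_i$, suitably oriented, are cluster variables at every step. With the boundary arcs, they and their inverses generate all arcs. On the torus, the periodic sequence takes the following form.

\begin{cor}\label{twovar}
Let $e_k$ be the number of triangles at the vertex $k\bmod n$ of a triangulated convex $n$-gon, with $e_k=0$ if $n=2$. Let $f_1,\dots,f_n$ be non-constant monic polynomials with constant term $1$, and set $f_{k+n}(z)=z^{\deg f_k}f_k(1/z)$. Then the solutions $R_k$, $k\geq0$, of
$$R_{k+1}CR_{k-1}=R_k^{e_k}f_k(R_k),\qquad CR_0=x,\quad R_1=y,$$
are Laurent polynomials in $x,y$. Their coefficients are polynomials over $\Z_{\geq0}$ in the coefficients of $f_1,\dots,f_n$.
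\end{cor}

\begin{proof}
Let $\Sigma$ be a torus with one hole and one marked point, with standard generators $x,y$ and boundary loop $C$. Define
$$(a_1,b_1)=(x,y),\qquad(a_{k+1},b_{k+1})=(a_kb_ka_k^{-1},\ b_k^{e_k}a_k^{-1}).$$
Each pair is a basis with commutator $C$, so $a_{k+1}=Cb_k$. By the Dehn--Nielsen theorem, each pair is the image of $(x,y)$ under a diffeomorphism fixing the boundary. In particular $b_k$ is simple. Let $\ga_k$ be the simple closed curve freely homotopic to $b_k$. It misses $b_k$, and $a_k$ crosses it once, with the insertion giving $a_kb_k$. Orient $\Sigma$ so that this crossing is positive.

The homology classes $v_0=[x]$ and $v_k=[b_k]$ satisfy $v_{k+1}=e_kv_k-v_{k-1}$. Normalize $\det(v_0,v_1)=1$. By the theorem of Conway and Coxeter \cite{CC},
$$v_{k+n}=-v_k,\qquad\det(v_i,v_j)>0\quad(i<j<i+n).$$
On this surface the simple curves and arcs in question can be drawn straight, so the sign of every crossing is the sign of a determinant. Hence $\cS_k=(\ga_k,\dots,\ga_{k+n-1})$ is acyclic, $a_k$ and $b_k$ are cluster variables of it, and its mutation at $\ga_k$ is $\cS_{k+1}$.

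In $\cU(\cS_k)$ we have
$$\tau_k^{-1}(a_{k+1})=Cb_k,\qquad\tau_k^{-1}(b_{k+1})\,a_k=b_k^{e_k}f_k(t^{c_k}b_k).$$
Apply the isomorphism $\tau_1^{-1}\cdots\tau_{k-1}^{-1}$, which fixes $C$, and set $t=1$. The images of the $b_k$ then satisfy the stated recursion. They are positive by Theorem \ref{main}.
\end{proof}

For $n=2$, this recovers the positivity theorems of \cite{DK1,LS,Ru1,Ru2}.

\begin{example}
Take $n=2$ and $f_1=f_2=1+z^2$, and suppress $t$. Then
$$Z_R(x^{-1})=(1+y^2)x^{-1}=R_2,\qquad Z_R(y^{-1})=(1+R_2^2)y^{-1}=R_3C.$$
The five terms of $R_3$ are the five paths of length $6$ in \cite{DK1}. For $R_4C$ the least arc is $xy^{-2}$, and $Z_R(p)=x(R_3C)^2$ has $25$ terms. The projection discards the $12$ whose reduced word begins with $xy^s$, $s>0$. The remaining $13$ give
$$R_4C=xy^{-2}+xy^{-1}x^{-1}(1+y^2)x^{-1}y^{-1}+(1+y^2)x^{-1}y^{-1}R_3C,$$
in agreement with the linear recursion of \cite{DK1}.
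\end{example}

\end{document}
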